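\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[A Gaussian integral and Kuperberg's bound]
{A Gaussian integral and Kuperberg's bound for the Mahler volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that $\int e^{-\phi}\int e^{-\phi^*}\geq\pi^n$ for even
convex functions $\phi$ on $\R^n$. It rests on a change of variables in a
Gaussian integral, continued analytically in one parameter. No differential
forms are used, and $\phi$ is never regularized.
\end{abstract}

\maketitle

\section{Introduction}

To a symmetric convex body $K\subset\R^n$ one associates the polar body and the
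Mahler volume,
$$
K^\circ=\{\xi;\ x\cdot\xi\leq 1 \text{ for all } x\in K\},
\qquad M(K)=|K|\,|K^\circ|.
$$
Bourgain and Milman \cite{BM} showed that $M(K)\geq C^n/n!$ for an absolute
constant $C>0$. Other proofs are due to Nazarov \cite{N}, to Giannopoulos,
Paouris and Vritsiou \cite{GPV}, and to Kuperberg \cite{K1,K2}, who reached
$C=\pi$. Berndtsson \cite{B} shortened Kuperberg's argument by means of complex
integrals, and extended the estimate to convex functions (Theorem \ref{main}
below). The sharp value $C=4$, conjectured by Mahler, is obtained in the recent
preprint \cite{O1}. Together with a result of Fradelizi and Meyer \cite{FM},
this also implies Theorem \ref{main}, with a better constant but by a much
longer route.

The purpose of this note is to simplify the proof of Theorem \ref{main}. From
\cite{B}, which is the closest earlier work, we keep the complex integral and
the use of midpoints, the latter going back to Kuperberg. What is new is the way
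the integral is set up and evaluated. We describe $\phi$ by a $1$-Lipschitz map,
as in the work of Minty \cite{Mi} and Moreau \cite{Mo}. The integral is then
what one gets from the substitution $p\mapsto p+\tau w(p)$ in the standard
Gaussian integral, for a $1$-Lipschitz map $w$, by putting $\tau=i$. Its value
follows from the identity theorem in the single variable $\tau$, and the
argument applies directly to nonsmooth $\phi$.

Section 2 contains the complete proof. In Section 3 we compare it with its
predecessors.

\section{The functional form of Kuperberg's bound}

We allow convex functions to take the value $+\infty$, and write
$$
\phi^*(\xi)=\sup_x\,\bigl(x\cdot\xi-\phi(x)\bigr)
$$
for the Legendre transform.

\begin{thm}[Berndtsson]\label{main}
Let $\phi$ be even and convex on $\R^n$, with $0<\int e^{-\phi}<\infty$. Then
$$
\int_{\R^n}e^{-\phi}\int_{\R^n}e^{-\phi^*}\geq\pi^n .
$$
\end{thm}

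For finite $\phi$ the condition on the integral only excludes the case where the
product reads $\infty\cdot0$.

We may assume that $\phi$ is lower semicontinuous, since passing to its closure
changes $\phi$ only on a null set and does not change $\phi^*$. After adding a
constant we may also assume that $\phi(0)=\min\phi=0$. The convex set
$\{\phi\leq1\}$ is a neighbourhood of $0$ and has finite volume, so it lies
between two centred balls of radii $c$ and $1/c$, for some $c>0$. Hence
\begin{equation}\label{growth}
\phi(x)\geq c|x|-1,\qquad \phi^*(\xi)\geq c|\xi|-1 .
\end{equation}

The first lemma is the classical parametrization of Minty and Moreau.

\begin{lma}\label{minty}
There is a $1$-Lipschitz map $R:\R^n\to\R^n$ with $R(0)=0$ such that, for every
$a\in\R^n$, the points $x=a+R(a)$ and $\xi=a-R(a)$ satisfy
$$
\phi(x)+\phi^*(\xi)=x\cdot\xi=|a|^2-|R(a)|^2 .
$$
\end{lma}

\begin{proof}
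Let $x$ be the unique minimum point of $u\mapsto\phi(u)+|u-2a|^2/2$, and put
$R(a)=x-a$ and $\xi=2a-x$. Clearly $R(0)=0$. Comparing $x$ with
$x+\epsilon(u-x)$, using convexity and letting $\epsilon\downarrow0$, we get
$$
\phi(u)\geq\phi(x)+\xi\cdot(u-x)\quad\text{for all }u .
$$
This says that $\phi^*(\xi)=x\cdot\xi-\phi(x)$. If $x',\xi'$ come from another
point $a'$, we take $u=x'$, exchange the roles of the two points and add. The
result is
\[
0\leq(x-x')\cdot(\xi-\xi')=|a-a'|^2-|R(a)-R(a')|^2 . \qedhere
\]
\end{proof}

We shall use two textbook facts about a Lipschitz map $T:\R^N\to\R^N$, see
\cite[Chapter 3]{EG}. It is differentiable almost everywhere, and if it is
injective on a measurable set $E$, then
\begin{equation}\label{change}
\int_E g(T(p))\,|\det DT(p)|\,dp=\int_{T(E)}g
\end{equation}
for all Borel functions $g\geq0$. For $q\in\C^N$ we write $q^2=\sum q_j^2$.

\begin{lma}\label{gauss}
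If $w:\R^N\to\R^N$ is $1$-Lipschitz and $w(0)=0$, then for $0\leq r<1$
$$
\int_{\R^N}e^{-(p+irw(p))^2/2}\det\bigl(I+irDw(p)\bigr)\,dp=(2\pi)^{N/2}.
$$
\end{lma}

\begin{proof}
Let $F(\tau)$ be the integral with $ir$ replaced by $\tau=\alpha+i\beta$, where
$|\alpha|+|\beta|<1$. The determinant is a polynomial in $\tau$ with bounded
coefficients, and since $|w(p)|\leq|p|$,
$$
\operatorname{Re}\,(p+\tau w)^2=|p+\alpha w|^2-\beta^2|w|^2
\geq\bigl((1-|\alpha|)^2-\beta^2\bigr)|p|^2 .
$$
Thus $F$ is holomorphic in the square $|\alpha|+|\beta|<1$. When $\tau$ is real,
$p\mapsto p+\tau w(p)$ is a bijection of $\R^N$ by the contraction principle,
and its Jacobian is positive because $\|\tau Dw\|<1$. So
$F(\tau)=(2\pi)^{N/2}$ on $(-1,1)$ by \eqref{change}, and hence in the whole
square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p=(a,b)\in\R^{2n}$ put
$$
w(p)=\bigl(R(b),-R(a)\bigr),\qquad v(p)=\bigl(R(b),R(a)\bigr),
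\qquad T(p)=p+v(p).
$$
Both $w$ and $v$ are $1$-Lipschitz. With $A=DR(a)$ and $B=DR(b)$ we have, almost
everywhere,
\begin{equation}\label{det}
\det(I+iDw)=\det\begin{pmatrix}I&iB\\-iA&I\end{pmatrix}
=\det\begin{pmatrix}I&B\\A&I\end{pmatrix}=\det DT,
\end{equation}
since both block determinants equal $\det(I-AB)$. Let $(x,\xi)$ and $(y,\eta)$
be the pairs that Lemma \ref{minty} assigns to $a$ and $b$. Then
$$
H(p):=\frac{|p|^2-|w(p)|^2}{2}
=\frac{\phi(x)+\phi(y)}{2}+\frac{\phi^*(\xi)+\phi^*(\eta)}{2}.
$$
As $x+\xi=2a$ and $y+\eta=2b$, \eqref{growth} gives $H\geq c(|a|+|b|)-2$, so
$e^{-H}$ is integrable. The exponential in Lemma \ref{gauss} has modulus at most
$e^{-H}$. We take absolute values there and let $r\to1$. By dominated
convergence and \eqref{det},
\begin{equation}\label{lower}
(2\pi)^n\leq\int_{\R^{2n}}e^{-H}\,|\det DT|\,dp .
\end{equation}

Now consider the midpoints $t=(x+y)/2$ and $s=(\xi-\eta)/2$. They satisfy
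$$
(t+s,\,t-s)=\bigl(a+R(b),\,b+R(a)\bigr)=T(p),
$$
and $\phi(t)+\phi^*(s)\leq H(p)$, because $\phi$ and $\phi^*$ are convex and
$\phi^*$ is even. In other words $e^{-H}\leq g\circ T$, where $g$ is the function
on $\R^{2n}$ defined by $g(t+s,t-s)=e^{-\phi(t)-\phi^*(s)}$.

Finally, $T$ is injective on the set $E$ where $DT$ exists and is invertible.
Indeed, if $T(p)=T(q)$, then $|v(p)-v(q)|=|p-q|$. Since $v$ is $1$-Lipschitz,
the equality case of the triangle inequality forces $v$ to be affine on the
segment $[p,q]$. So $T$ is constant on this segment, and for $p\in E$ we get
$DT(p)(q-p)=0$, that is, $q=p$. From \eqref{lower} and \eqref{change} we
conclude that
\[
(2\pi)^n\leq\int_E(g\circ T)\,|\det DT|\leq\int_{\R^{2n}}g
=2^n\int_{\R^n}e^{-\phi}\int_{\R^n}e^{-\phi^*}. \qedhere
\]
\end{proof}

\begin{remark}
Let $\phi$ be the norm with unit ball $K$. Then $\int e^{-\phi}=n!\,|K|$ and
$e^{-\phi^*}$ is the characteristic function of $K^\circ$, so the theorem gives
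$M(K)\geq\pi^n/n!$. In this case $a-R(a)$ is just the point of $K^\circ$ nearest
to $2a$.
\end{remark}

\begin{remark}
The example $n=1$, $\phi(x)=|x|$ shows where the sharp constant is lost. Here
$R(a)=-a$ for $|a|\leq1/2$, and $R(a)=a-\operatorname{sign}a$ otherwise. The
Jacobian of $T$ equals $2$ when exactly one of $|a|$, $|b|$ is less than $1/2$,
and vanishes almost everywhere else. The right hand side of \eqref{lower} is
therefore $8$, which is $2\int e^{-\phi}\int e^{-\phi^*}$. Thus the whole gap
between $\pi$ and $4$ comes from taking absolute values.
\end{remark}

\section{Comparison with earlier proofs}

In \cite{B} the function $\phi$ is first taken smooth and strictly convex. With
$z=x+iy$ and $\zeta=\xi+i\eta$, the closed form
$e^{-z\cdot\bar\zeta/2}dz\wedge d\bar\zeta$ is integrated over the manifold
$$
\Lambda=\{\xi=\nabla\phi(x),\ \eta=\nabla\phi(y)\}\subset\C^{2n}.
$$
In our notation
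$$
p+iw(p)=\Bigl(\frac{z+\bar\zeta}{2},\,\frac{z-\bar\zeta}{2i}\Bigr),
\qquad (p+iw(p))^2=z\cdot\bar\zeta ,
$$
so for such $\phi$ the integral in Lemma \ref{gauss} with $r=1$ is, up to a
constant, the one in \cite{B}. The midpoints $(t,s)$ and the convexity estimate
are also taken from there. The other three parts of that proof are no longer
needed.

First, the integral is evaluated in \cite{B} by moving $\Lambda$ to the manifold
that belongs to $|x|^2/2$. This requires Stokes' theorem, with cut-off functions
and estimates of the tails. Our contours $p+\tau w(p)$ are different: for real
$\tau$ each of them is $\R^{2n}$ itself, so the value of the integral is known
from the start. Computing an integral by change of variables for small values of
a parameter, and then extending the formula, is the device of Milnor's proof of
the hairy ball theorem \cite{Mil}, where the dependence on the parameter is
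polynomial.

Second, the complex volume form on $\Lambda$ is identified with a multiple of
$dt\,ds$ by a symplectic computation, which uses that the graph of $\nabla\phi$
is Lagrangian. This is replaced by \eqref{det}, an identity valid for any two
matrices $A$ and $B$.

Third, the deformation in \cite{B} is carried out for smooth functions that are
quadratic near infinity. The general case is reached by three successive
approximations and a lemma on limits of Legendre transforms. Here the map $R$
exists for every $\phi$ and the one limit $r\to1$ suffices. The only price is
that we quote the change of variables formula for Lipschitz maps rather than for
smooth ones.

The Lipschitz bound on $R$ corresponds to Kuperberg's observation \cite{K1,K2}
that the set $\{(x,\xi)\in\partial K\times\partial K^\circ;\ x\cdot\xi=1\}$ is
spacelike for the quadratic form $x\cdot\xi$. Moreau's decomposition of a
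Gaussian vector also appears in the preprint \cite{O2} on the nonsymmetric
Mahler conjecture, where it serves as input to an entropy estimate. The proof of
the sharp symmetric bound in \cite{O1} uses a conformal map, a Monge--Amp\`ere
mass estimate proved by Stokes' theorem, and approximation by polytopes. It
reaches functions through \cite{FM}, by way of bodies of arbitrarily high
dimension. As Remark 2 shows, the present argument does not give that sharp
bound.

\end{document}
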